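\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.0cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\scalarp}[2]{\langle#1,#2\rangle}

\title[Convergence of the crystalline elastic flow]{Crystalline elastic flow of closed
polygonal curves: a short proof of global existence and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellettini, Kholmatov and Novaga proved that the crystalline elastic flow of a closed
polygonal curve exists for all times, after finitely many restarts, and converges to a
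possibly degenerate stationary curve. We give a short elementary proof. One argument,
based on the convexity of the energy, shows that all vertices converge at the maximal
time, whether this time is finite or infinite and whether or not some segments vanish.
It uses no subanalytic geometry, and it shows in addition that the convergence at
infinity is exponentially fast.
\end{abstract}

\maketitle

\section{Introduction}

When the surface tension of a planar interface is crystalline, its motion by curvature
is naturally posed for polygons whose sides move parallel to themselves, and it becomes a
system of ordinary differential equations (see \cite{AG,Taylor} and the survey \cite{GP}).
Bellettini, Kholmatov and Novaga \cite{BKN} introduced in this setting the gradient flow
of the elastic energy
$$
\cF_\alpha(\Gamma)=\int_\Gamma\big(1+\alpha(\kappa^\varphi_\Gamma)^2\big)\,
\varphi^o(\nu_\Gamma)\,d\cH^1,\qquad \alpha>0,
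$$
where $\varphi$ is a crystalline anisotropy, $\varphi^o$ its dual, and
$\kappa^\varphi_\Gamma$ the crystalline curvature of an admissible polygonal curve $\Gamma$.

For smooth closed curves and the Euclidean norm, global existence and subconvergence of
the elastic flow are proved in \cite{DKS}, and full convergence is obtained in \cite{MP}
from a {\L}ojasiewicz--Simon inequality. The main result of \cite{BKN} is the crystalline
counterpart. The flow of a closed curve stops only when segments of zero curvature vanish,
it can then be restarted, and after finitely many restarts it converges to a stationary
curve, some of whose segments may be degenerate
\cite[Theorems 4.1, 4.2, 7.1 and 7.3]{BKN}. The proof there, which is the only one known
to us, has three separate parts. A finite maximal time is handled by a study of Kuratowski
limits, which has to allow for oscillating segments. Nondegenerate and degenerate limits
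at infinity are each handled by the scheme of \cite{MP}, and each requires its own
{\L}ojasiewicz--Simon inequality, derived from the theory of subanalytic sets.

In this paper we replace the three parts by one statement: \emph{all vertices converge at
the maximal time, finite or infinite} (Theorem \ref{teo:maximal}). The restart
(Theorem \ref{teo:restart}) and the long-time behaviour (Theorem \ref{teo:long_time})
follow in a few lines. We assume nothing from \cite{BKN} except definitions, and the only
outside result we use is the Picard--Lindel\"of theorem. The conclusions are somewhat
stronger than in \cite{BKN}: segments do not oscillate at a finite maximal time, the
convergence at infinity is exponential, and the stationarity equation holds on the
degenerate segments too.

The idea is the following. The energy is a convex function of the heights of the segments,
and its gradient $g$ depends only on the vector $\ell$ of the lengths of the segments with
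nonzero curvature, which stays in a compact set. Let $\bar\ell$ be a cluster point of
$\ell(t)$. Near $\bar\ell$ we have $|g_i(\ell)-g_i(\bar\ell)|\le|g_i(\ell)|$ for each $i$,
whether or not $g_i(\bar\ell)$ vanishes. Since every segment separately moves so as to
decrease the energy, it follows that the distance from $\bar\ell$, suitably measured, can
grow no faster than the energy is dissipated. This forces $\ell(t)\to\bar\ell$, however
fast the short segments move.

Several ingredients come from earlier work. The a priori bounds
\eqref{eq:bounds} and the sorting of segments by the curvature of their neighbours in
Step~3 are those of \cite[Sections 3 and 4]{BKN}. Our ``distance'' $D$ is the Bregman
divergence \cite{Bregman} of the energy, a familiar Lyapunov function for gradient flows
(see e.g.\ \cite{ABB}). For a stationary $\bar\ell$ it is the energy gap computed in
\cite[Proposition 6.3]{BKN}, whereas we use it at an arbitrary cluster point. Step~2 is the
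standard proof of the Polyak--{\L}ojasiewicz inequality \cite{Polyak} for a strongly convex
function composed with a linear map, see \cite[Appendix B]{KNS} and \cite[Section 4]{NNG}.
Coordinate descent for such functions was analysed in \cite{LT}, and convergence regardless
of the size of the rates, as in Step~1, is known for symmetric consensus systems \cite{HT}.

Sections \ref{sec:notation} and \ref{sec:functional} set up the curves and the flow. The
main argument and the restart are in Section \ref{sec:maximal}, and the long-time behaviour
is deduced in Section \ref{sec:long_time}. In Section \ref{sec:unbounded} we show by an
example that Theorem \ref{teo:maximal} fails for unbounded curves; the example also
disproves part (b) of \cite[Conjecture 1]{BKN}.

\section{Notation and main definitions}\label{sec:notation}

\subsection{Anisotropy}
Throughout, $\alpha>0$ and $\varphi$ is a crystalline anisotropy, not necessarily even.
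That is, $\varphi$ is the gauge of a convex polygon $W=\{\varphi\le1\}\subset\R^2$ with the
origin in its interior. We orient $\partial W$ clockwise and call its sides \emph{facets}.
The dual is $\varphi^o(\nu)=\max_{x\in W}\scalarp{x}{\nu}$, so the facet with outer unit
normal $\nu$ lies on the line $\scalarp{x}{\nu}=\varphi^o(\nu)>0$.

\subsection{Admissible curves}
A \emph{closed polygonal curve} $\Gamma$ is a cyclic list of oriented segments
$S_i=[G_i,G_{i+1}]$ of lengths $L_i>0$, with indices taken modulo $n$. Self-intersections
are allowed. Let $\tau_i$ be the unit tangent of $S_i$, and $\nu_i$ its counterclockwise
rotation by $\pi/2$. The curve is \emph{admissible} if each $\nu_i$ is the outer normal of a
facet $F_i$, and $F_{i-1},F_i$ are distinct and adjacent. Then $\nu_{i-1}$ and $\nu_i$ are
linearly independent, and $n\ge3$. The angle $\theta_i\in(0,2\pi)\setminus\{\pi\}$ is
defined by requiring that the clockwise rotation by $\theta_i-\pi$ maps $\tau_{i-1}$ to
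$\tau_i$. We write
$$
m_i:=\varphi^o(\nu_i),\qquad f_i:=\cH^1(F_i).
$$

The \emph{transition number} $c_i$ is $0$ if $F_{i-1}=F_{i+1}$. Otherwise it is $1$ or $-1$
according as $F_{i-1},F_i,F_{i+1}$ follow one another clockwise or counterclockwise. The
crystalline curvature of $S_i$ is $c_if_i/L_i$. We call $S_i$ \emph{flat} if $c_i=0$ and
\emph{curved} otherwise, and set
$$
J:=\{j:\ c_j\ne0\}.
$$
The \emph{index} of $\Gamma$ is the signed number of turns that the closed walk
$F_1,\dots,F_n,F_1$ makes around $\partial W$ (equivalently, the number of turns of a
Cahn--Hoffman field along $\Gamma$).

\subsection{Parallel curves and heights}
Fix a closed admissible curve $\Gamma$. For $p\in\R^n$ let $G_i(p)$ be the intersection
point of the lines $\scalarp{x}{\nu_{i-1}}=p_{i-1}$ and $\scalarp{x}{\nu_i}=p_i$, and define
$L_i(p)\in\R$ by $G_{i+1}(p)-G_i(p)=L_i(p)\tau_i$. The curves \emph{parallel} to $\Gamma$,
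namely those with the same list of tangents, correspond bijectively to the points of the
open set
$$
\Omega:=\{p\in\R^n:\ L_i(p)>0\text{ for all }i\}.
$$
We call $p_i$ the \emph{height} of $S_i$. From $\nu_{i-1}=-\cos\theta_i\,\nu_i+\sin\theta_i\,\tau_i$
and $\nu_{i+1}=-\cos\theta_{i+1}\,\nu_i-\sin\theta_{i+1}\,\tau_i$ we get
\begin{equation}\label{eq:length}
L_i(p)=-\Big(\frac{p_{i-1}}{\sin\theta_i}+p_i(\cot\theta_i+\cot\theta_{i+1})
+\frac{p_{i+1}}{\sin\theta_{i+1}}\Big)=:(Bp)_i .
\end{equation}
The matrix $B$ is symmetric. If $S_i$ is flat, then $\theta_i+\theta_{i+1}=2\pi$, so
$B_{ii}=0$: \emph{the length of a flat segment depends only on the heights of its two
neighbours}. Finally, for $m=(m_1,\dots,m_n)$ the point $G_i(m)$ is the common vertex of
$F_{i-1}$ and $F_i$, which gives the classical identity
\begin{equation}\label{eq:wulff}
(Bm)_i=c_if_i .
\end{equation}

\subsection{Removal of degenerate segments}
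A \emph{chain} is a closed polygonal curve in which edges of length zero are allowed. Its
\emph{reduction} is obtained by deleting these edges and then merging consecutive edges
with the same tangent. Reduction does not change the image in $\R^2$.

\begin{lemma}[Reduction]\label{lem:reduction}
Let $\Gamma$ be closed and admissible. Suppose that $\bar L_1,\dots,\bar L_n\ge0$ satisfy
$\sum_i\bar L_i\tau_i=0$ and $\bar L_j>0$ for all $j\in J$. Then the reduction of a chain
with edge vectors $\bar L_i\tau_i$ is a closed admissible curve with the same index as
$\Gamma$. In particular, there are $r,s$ such that $\bar L_r,\bar L_s>0$ and $\nu_r,\nu_s$
are linearly independent.
\end{lemma}

\begin{proof}
The set $J$ is nonempty, since otherwise the tangents of $\Gamma$ would alternate between
two independent vectors and $\Gamma$ could not close up. So there are nondegenerate edges,
and they do not all have the same tangent, because $\sum_i\bar L_i\tau_i=0$.

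Let $i<k$ label two successive nondegenerate edges. The segments strictly between $S_i$ and
$S_k$ are flat, so the walk $F_i,F_{i+1},\dots,F_k$ alternates between $F_i$ and $F_{i+1}$.
Hence $F_k$ is equal or adjacent to $F_i$, and the reduction is admissible. Reduction
replaces each of these back-and-forth walks by its net displacement, which is one step or
none, so the index is unchanged. For the last claim take two consecutive segments of the
reduction.
\end{proof}

\section{The elastic functional and its gradient flow}\label{sec:functional}

Put $a_j:=\alpha m_jf_j^2$. The energy of the parallel curve with heights $p\in\Omega$ is
$$
E(p):=\sum_{i=1}^n m_iL_i(p)+\sum_{j\in J}\frac{a_j}{L_j(p)} .
$$
Let $\ell:=(L_j(p))_{j\in J}=Ap$, where $A$ consists of the rows of $B$ labelled by $J$. By
the symmetry of $B$ and \eqref{eq:wulff}, $\nabla E(p)=g(\ell)$, where
\begin{equation}\label{eq:gradient}
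g_i(\ell):=c_if_i-\sum_{j\in J}B_{ji}\frac{a_j}{\ell_j^2},\qquad \ell\in(0,+\infty)^J .
\end{equation}
Written out, with the terms having $c_j=0$ understood to be zero, this is
\begin{equation}\label{eq:explicit}
g_i=c_if_i+\frac{c_{i-1}^2a_{i-1}}{L_{i-1}^2\sin\theta_i}
+\frac{c_i^2a_i(\cot\theta_i+\cot\theta_{i+1})}{L_i^2}
+\frac{c_{i+1}^2a_{i+1}}{L_{i+1}^2\sin\theta_{i+1}} .
\end{equation}

\begin{definition}[Crystalline elastic flow]
A \emph{crystalline elastic flow} is a family $\{\Gamma(t)\}_{t\in[0,T)}$ of parallel
admissible curves whose heights $p(t)\in\Omega$ solve
\begin{equation}\label{eq:flow}
p_i'=-\frac{m_i\,g_i(\ell)}{L_i},\qquad i=1,\dots,n .
\end{equation}
A curve is \emph{stationary} if $g(\ell)=0$.
\end{definition}

These are Definitions 3.2 and 6.1 of \cite{BKN}, whose signed heights are
$h_i=p_i-p_i(0)$. Along a flow we write $E$, $g$, $\ell$, $L_i$, $G_i$ for the corresponding
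functions of time. The letter $C$ denotes positive constants which may depend on the flow
but not on $t$.

Since $g_ip_i'\le0$ for each $i$, we have the dissipation identity
\begin{equation}\label{eq:dissipation}
-E'=\sum_{i=1}^n|g_i\,p_i'|=\sum_{i=1}^n\frac{m_i\,g_i^2}{L_i}.
\end{equation}
In particular $0<E\le E_0:=E(p(0))$, and therefore
\begin{equation}\label{eq:bounds}
L_i\le \frac{E_0}{m_i}\quad\text{for all }i,\qquad
L_j\ge\frac{a_j}{E_0}\quad\text{for }j\in J,\qquad |g|^2\le -CE' .
\end{equation}
Thus $\ell(t)$ stays in a compact box $K\subset(0,+\infty)^J$, on which $g$ is bounded and
Lipschitz.

\section{Existence, uniqueness and convergence at the maximal time}\label{sec:maximal}

The following theorem carries the whole argument.

\begin{theorem}[Maximal flow]\label{teo:maximal}
Let $\Gamma^0$ be a closed admissible curve.
\begin{itemize}
\item[(a)] There is a unique maximal flow $\{\Gamma(t)\}_{t\in[0,T)}$ starting from
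$\Gamma^0$, with $T\in(0,+\infty]$. It has the semigroup property.
\item[(b)] As $t\nearrow T$, every vertex $G_i(t)$ converges to a point $\bar G_i\in\R^2$.
The limit lengths $\bar L_i$ are positive for $i\in J$. The chain $\bar G_1\dots\bar G_n$
reduces to a closed admissible curve with the same index as $\Gamma^0$.
\item[(c)] If $T<+\infty$, then $\bar L_i=0$ for some flat segment $S_i$.
\item[(d)] If $T=+\infty$, then $g\big((\bar L_j)_{j\in J}\big)=0$, and there is $\lambda>0$
such that $|G_i(t)-\bar G_i|\le Ce^{-\lambda t}$ for all $i$ and $t\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
The system \eqref{eq:flow} is autonomous and its right-hand side is smooth on $\Omega$, so
(a) is the Picard--Lindel\"of theorem. We prove (b)--(d) together.
\smallskip

{\it Step 1: the curved lengths converge.}
Let $\bar\ell\in K$ be a cluster point of $\ell(t)$ as $t\nearrow T$. Set
$\bar g:=g(\bar\ell)$ and
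$$
D(\ell):=\sum_{j\in J}a_j\frac{(\ell_j-\bar\ell_j)^2}{\ell_j\,\bar\ell_j^{\,2}}
=\sum_{j\in J}a_j\Big(\frac1{\ell_j}-\frac2{\bar\ell_j}+\frac{\ell_j}{\bar\ell_j^{\,2}}\Big).
$$
On $K$ we have $|\ell-\bar\ell|^2\le CD(\ell)$. By \eqref{eq:gradient},
\begin{equation}\label{eq:pairing}
\scalarp{g(\ell)-\bar g}{v}
=\sum_{j\in J}a_j\Big(\frac1{\bar\ell_j^{\,2}}-\frac1{\ell_j^2}\Big)(Av)_j
\qquad\text{for all }v\in\R^n .
\end{equation}
Taking $v=p'$, so that $Av=\ell'$, we see that along the flow
\begin{equation}\label{eq:Dprime}
D'=\scalarp{g-\bar g}{p'} .
\end{equation}
Choose $\varepsilon>0$ such that
$$
|g_i(\ell)-\bar g_i|\le|g_i(\ell)|\qquad
\text{for all $i$ and all $\ell\in K$ with $D(\ell)\le\varepsilon$.}
$$
This is possible: the inequality is trivial if $\bar g_i=0$, and holds near $\bar\ell$ by
continuity if $\bar g_i\ne0$. By \eqref{eq:Dprime} and \eqref{eq:dissipation},
$D'\le\sum_i|g_ip_i'|=-E'$ whenever $D\le\varepsilon$. Hence the positive, locally Lipschitz
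function
$$
t\mapsto E+\min\{D,\varepsilon\}
$$
is nonincreasing, and has a limit as $t\nearrow T$. So does $E$, and therefore so does
$\min\{D,\varepsilon\}$. The last limit is $0$, because $\bar\ell$ is a cluster point. Thus
$\ell(t)\to\bar\ell$.
\smallskip

{\it Step 2: $g$ is integrable on $(0,T)$.}
This is clear if $T<+\infty$, since $g$ is bounded. Let $T=+\infty$. As $g\to\bar g$ and
$\int_0^{\infty}|g|^2\,dt<+\infty$ by \eqref{eq:bounds}, we have $\bar g=0$. The vectors
$\ell(t)$ and their limit $\bar\ell$ lie in the range of $A$. Using a linear right inverse of
$A$ on its range, we find $v=v(t)$ with $Av=\ell-\bar\ell$ and
$|v|\le C|\ell-\bar\ell|\le C\sqrt D$. By \eqref{eq:pairing},
$$
D\le\sum_{j\in J}a_j\frac{(\ell_j+\bar\ell_j)(\ell_j-\bar\ell_j)^2}{\ell_j^2\,\bar\ell_j^{\,2}}
=\scalarp{g}{v}\le C|g|\sqrt D ,
$$
so $D\le C|g|^2$. Now \eqref{eq:Dprime} and \eqref{eq:bounds} give
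$D'=E'\le-|g|^2/C\le-2\lambda D$ for some $\lambda>0$, whence
\begin{equation}\label{eq:decay}
|g|\le C|\ell-\bar\ell|\le C\sqrt D\le Ce^{-\lambda t}.
\end{equation}

{\it Step 3: the flat lengths converge.}
The derivative $p_k'$ is integrable on $(0,T)$, and so $p_k$ converges, in each of the
following cases:
\begin{itemize}
\item[(i)] $\inf_tL_k>0$, for then $|p_k'|\le C|g_k|$ and Step 2 applies;
\item[(ii)] $g_k\equiv0$, for then $p_k'\equiv0$;
\item[(iii)] $\inf_t|g_k|>0$, for then $|p_k'|\le C|g_kp_k'|\le-CE'$.
\end{itemize}
Let $S_i$ be flat and let $S_k$ be one of its neighbours. If $S_k$ is curved, (i) holds by
\eqref{eq:bounds}. If $S_k$ is flat, it has at most one curved neighbour. By
\eqref{eq:explicit}, either it has none and (ii) holds, or $g_k$ is a nonzero multiple of a
single $\ell_j^{-2}$ and (iii) holds. Thus $p_{i-1}$ and $p_{i+1}$ converge, and so does
$L_i$, since $B_{ii}=0$.
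\smallskip

{\it Step 4: conclusion.}
All lengths $L_i$ now have limits $\bar L_i$, which satisfy the assumptions of Lemma
\ref{lem:reduction}. Let $r,s$ be as in that lemma. Both fall under case (i), so $p_r$ and
$p_s$ converge. From $G_i=G_1+\sum_{k<i}L_k\tau_k$ we get
$$
\scalarp{G_1}{\nu_i}=p_i-\sum_{k<i}L_k\scalarp{\tau_k}{\nu_i},\qquad i=r,s .
$$
Since $\nu_r,\nu_s$ are independent, $G_1$, and with it every vertex, is a fixed linear
function of $p_r,p_s,L_1,\dots,L_n$. Hence all vertices converge, and Lemma
\ref{lem:reduction} completes the proof of (b).

If $T<+\infty$ and all $\bar L_i$ were positive, $p(t)$ would converge to a point of $\Omega$
and the solution would extend beyond $T$. So some $\bar L_i$ vanishes, and $i\notin J$ by
(b). This is (c).

If $T=+\infty$, we have seen that $\bar g=0$, which excludes case (iii). In cases (i) and
(ii), $|p_k'|\le Ce^{-\lambda t}$ by \eqref{eq:decay}. Therefore $\ell$, the flat lengths,
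$p_r$ and $p_s$ are all within $Ce^{-\lambda t}$ of their limits, and the same is true of the
vertices. This is (d).
\end{proof}

\begin{remark}
In Step 4 the position of the curve is fixed by two nondegenerate segments, which may be
flat. Two nonparallel \emph{curved} segments need not exist. Indeed, if $W$ is a triangle
with edge vectors $u_1,u_2,u_3$ in clockwise order, the closed admissible curve with edge
vectors $2u_1,u_2,2u_3,u_2$ has transition numbers $0,1,0,-1$.
\end{remark}

\subsection{Restarting the flow}
Convergence of the endpoints of a segment implies its convergence in the Hausdorff distance
$d_H$, and hence in the sense of Kuratowski. By Theorem \ref{teo:maximal}\,(b), the union of
the curves of a maximal flow is therefore bounded, and $\Gamma(t)$ converges as $t\nearrow T$
to the reduction of the chain $\bar G_1\dots\bar G_n$. We call this admissible curve the
\emph{terminal curve} of the flow.

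\begin{theorem}[Global existence]\label{teo:restart}
Let $\Gamma^0$ be a closed admissible curve with $n$ segments. There are unique times
$0=T_0<T_1<\dots<T_N<T_{N+1}=+\infty$ and a unique family $\{\Gamma(t)\}_{t\ge0}$ with
$\Gamma(0)=\Gamma^0$ such that, on each $[T_k,T_{k+1})$, the family is the maximal flow
starting from $\Gamma(T_k)$ and, if $k<N$, its terminal curve is $\Gamma(T_{k+1})$. Moreover:
\begin{itemize}
\item[(a)] $N<n$, and $t\mapsto\Gamma(t)$ is continuous on $[0,+\infty)$ with respect to $d_H$;
\item[(b)] as $t\nearrow T_k$, $1\le k\le N$, at least one flat segment vanishes, while the
lengths of the curved segments stay bounded away from zero;
\item[(c)] the index of $\Gamma(t)$ does not depend on $t$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem \ref{teo:maximal} to $\Gamma^0$ and, whenever the maximal time is finite, again
to the terminal curve. Each step is uniquely determined. By Theorem \ref{teo:maximal}\,(c),
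each restart lowers the number of segments, so there are fewer than $n$ restarts and the last
flow has infinite maximal time. The remaining assertions follow from
Theorem \ref{teo:maximal}\,(b) and (c), since parallel curves have the same index.
\end{proof}

\section{Long-time behaviour}\label{sec:long_time}

The next statement contains both Theorem 7.1 and Theorem 7.3 of \cite{BKN}.

\begin{theorem}[Convergence to a stationary curve]\label{teo:long_time}
Let $\{\Gamma(t)\}_{t\ge0}$ be the flow of Theorem \ref{teo:restart}, and let $S_i(t)$ be its
segments for $t\ge T_N$. There are $C,\lambda>0$ and a closed admissible curve
$\Gamma^\infty$, which is a union of possibly degenerate segments $S_i^\infty$, such that
$$
d_H(\Gamma(t),\Gamma^\infty)+d_H(S_i(t),S_i^\infty)
+\big|\cH^1(S_i(t))-\cH^1(S_i^\infty)\big|\le Ce^{-\lambda t}
$$
for all $i$ and $t\ge T_N$. Moreover:
\begin{itemize}
\item[(a)] $S_i^\infty$ can be degenerate only if $c_i=0$;
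\item[(b)] the expression \eqref{eq:explicit}, formed with the angles and transition numbers of
$\Gamma(T_N)$ and the lengths $\cH^1(S_j^\infty)$, vanishes for every $i$;
\item[(c)] if $\inf_{t\ge T_N}\min_i\cH^1(S_i(t))>0$, then $\Gamma^\infty$ is a stationary curve
parallel to $\Gamma(T_N)$.
\end{itemize}
\end{theorem}

\begin{proof}
The flow starting from $\Gamma(T_N)$ has infinite maximal time. Let $\Gamma^\infty$ be its
terminal curve and $S_i^\infty:=[\bar G_i,\bar G_{i+1}]$. The estimate, (a) and (b) follow from
Theorem \ref{teo:maximal}\,(b) and (d). In case (c) no $S_i^\infty$ is degenerate, so
$\Gamma^\infty$ is parallel to $\Gamma(T_N)$, and it is stationary by (b).
\end{proof}

\section{Final remarks on unbounded curves}\label{sec:unbounded}

In \cite{BKN} the flow is also defined for admissible curves in which $S_1$ and $S_n$ are
half-lines. One sets $c_1=c_n=0$, keeps $p_1$ and $p_n$ fixed, and imposes \eqref{eq:flow} for
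$2\le i\le n-1$. This system is smooth on the open set $\{L_2,\dots,L_{n-1}>0\}$, so
Theorem \ref{teo:maximal}\,(a) holds with the same proof. This recovers the part of
\cite[Theorem 4.1]{BKN} that concerns unbounded curves. The energy, however, no longer bounds
the lengths from above, and Theorem \ref{teo:maximal}\,(b) can fail.

\begin{example}[Infinite stretching in finite time]
Let $W=[-1,1]^2$. For $w,y>0$ consider the curve which arrives from the left along the
horizontal axis, passes through the vertices $(-\frac w2,0)$, $(-\frac w2,y)$, $(\frac w2,y)$,
$(\frac w2,0)$, and leaves to the right along the same axis. Here $J=\{3\}$, $c_3=1$,
$a_3=4\alpha$, $p_2=p_4=w/2$ and $p_3=y$. By \eqref{eq:explicit}, $g_2=g_4=-4\alpha/w^2$ and
$g_3=2$. The flow therefore keeps this shape, with
$$
y'=-\frac2w,\qquad w'=\frac{8\alpha}{yw^2}.
$$
The quantity $w^2+8\alpha\log y$ is conserved. Hence, starting from $(w_0,y_0)$, the height $y$
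reaches $0$ at the time
$$
T=\frac12\int_0^{y_0}\sqrt{w_0^2+8\alpha\log(y_0/y)}\,dy<+\infty ,
$$
and $w\to+\infty$ as $t\nearrow T$. So the segments of an unbounded curve need not stay in a
bounded set up to a finite maximal time, contrary to \cite[Conjecture 1\,(b)]{BKN}.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABB} F. Alvarez, J. Bolte, O. Brahic, Hessian Riemannian gradient flows in convex
programming, \emph{SIAM J. Control Optim.} \textbf{43} (2004), 477--501.

\bibitem{AG} S. Angenent, M. E. Gurtin, Multiphase thermomechanics with interfacial structure 2.
Evolution of an isothermal interface, \emph{Arch. Rational Mech. Anal.} \textbf{108} (1989),
323--391.

\bibitem{BKN} G. Bellettini, Sh. Yu. Kholmatov, M. Novaga, Crystalline elastic flow of polygonal
curves: long time behaviour and convergence to stationary solutions, arXiv:2506.15869 (2025).

\bibitem{Bregman} L. M. Bregman, The relaxation method of finding the common point of convex sets
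and its application to the solution of problems in convex programming, \emph{USSR Comput. Math.
Math. Phys.} \textbf{7} (1967), 200--217.

\bibitem{DKS} G. Dziuk, E. Kuwert, R. Sch\"atzle, Evolution of elastic curves in $\R^n$: existence
and computation, \emph{SIAM J. Math. Anal.} \textbf{33} (2002), 1228--1245.

\bibitem{GP} Y. Giga, N. Po\v{z}\'ar, Motion by crystalline-like mean curvature: a survey,
\emph{Bull. Math. Sci.} \textbf{12} (2022).

\bibitem{HT} J. M. Hendrickx, J. N. Tsitsiklis, Convergence of type-symmetric and cut-balanced
consensus seeking systems, \emph{IEEE Trans. Automat. Control} \textbf{58} (2013), 214--218.

\bibitem{KNS} H. Karimi, J. Nutini, M. Schmidt, Linear convergence of gradient and
proximal-gradient methods under the Polyak--{\L}ojasiewicz condition, arXiv:1608.04636 (2016).

\bibitem{LT} Z.-Q. Luo, P. Tseng, On the convergence of the coordinate descent method for convex
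differentiable minimization, \emph{J. Optim. Theory Appl.} \textbf{72} (1992), 7--35.

\bibitem{MP} C. Mantegazza, M. Pozzetta, The {\L}ojasiewicz--Simon inequality for the elastic flow,
\emph{Calc. Var. Partial Differential Equations} \textbf{60} (2021), Paper No.~56.

\bibitem{NNG} I. Necoara, Yu. Nesterov, F. Glineur, Linear convergence of first order methods for
non-strongly convex optimization, \emph{Math. Program.} \textbf{175} (2019), 69--107.

\bibitem{Polyak} B. T. Polyak, Gradient methods for the minimisation of functionals, \emph{USSR
Comput. Math. Math. Phys.} \textbf{3} (1963), 864--878.

\bibitem{Taylor} J. E. Taylor, Motion of curves by crystalline curvature, including triple junctions
and boundary points, \emph{Proc. Sympos. Pure Math.} \textbf{54}, Part 1 (1993), 417--438.

\end{thebibliography}

\end{document}
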